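\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal solvable subgroups]{Maximal solvable subgroups of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a division algebra of finite dimension over an infinite field, and let $U$ be $\GL_n(D)$ or the isometry group of a nondegenerate trace-valued hermitian or skew-hermitian form over $D$. We classify the maximal solvable subgroups of $U$ up to conjugacy, in terms of field extensions, symbol algebras, and maximal solvable subgroups of explicit finite groups. We do the same for the finite unitary groups $\GU_n(q)$, for all $n$ and $q$. The groups are built from wreath products, and we determine exactly which of these fail to be maximal. This happens only in orthogonal groups, for blocks of two or four lines, and in $\GU_n(q)$ for $q = 2, 3, 5$. As applications we treat the compact classical groups, and irreducible subgroups of orthogonal groups in characteristic two.
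\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a division algebra of finite dimension over its centre, and let $V$ be a finite-dimensional right $D$-space with a form $f$. We assume that either $f = 0$ (the \emph{linear case}), or $D$ has an involution and $f$ is nondegenerate, trace-valued, and hermitian or skew-hermitian. Write $U(V)$ for the isometry group of $f$, and $\F$ for the field of central elements of $D$ fixed by the involution (the whole centre in the linear case). Throughout,
$$\text{\emph{either $\F$ is infinite, or $\F = \F_q$ and $U(V) = \GU_n(q)$.}}$$
By the \emph{orthogonal case} we mean that $D = \F$, $\chr \F \neq 2$, and $f \neq 0$ is symmetric. A subgroup of $U(V)$ is \emph{nonparabolic} if it fixes no nonzero proper totally isotropic subspace. In the linear case this means irreducible.

What are the maximal solvable subgroups of $U(V)$? Every solvable subgroup lies in one \cite[Satz 8]{Zas}. For $\GL_n(p)$ the question is due to Jordan \cite{Jor}. For $\GL_n(\F)$ it motivated the work of Korhonen and Li \cite{KL}, who reduced the maximality of wreath products to a question about primitive groups. We answer it for all of the groups $U(V)$ above.

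Let $A = \End_D(V)$ with the adjoint involution $*$. In the linear case, let instead $A = \End_D(V) \times \End_D(V)^{\mathrm{op}}$, with $*$ exchanging the factors. Let $Z$ be the centre of $A$. A \emph{$*$-subalgebra} is a $*$-stable subalgebra $B \supseteq Z$, and we put $U(B) = \{x \in B : x^*x = 1\}$, so that $U(A) = U(V)$. A commutative $*$-subalgebra is \emph{$*$-simple} if it is a field, or a product of two fields exchanged by $*$.

Let $N \leq U(V)$ have centre $T$, and put $K = Z[T]$ and $W = N/T$. We call $N$ a \emph{Heisenberg subgroup} if
\begin{enumerate}[\normalfont (a)]
\item $K$ is $*$-simple and $T = U(K) \neq 1$;
\item $W$ is abelian of squarefree exponent, and $K[N] = C_A(K)$.
\end{enumerate}
Commutators give a nondegenerate alternating pairing $b : W \times W \to T$. A subgroup of $W$ is \emph{isotropic} if $b$ is trivial on it. The group $\Gamma = N_{U(V)}(N)/N$ is finite. Proposition \ref{prop:data} lists all Heisenberg subgroups and computes $\Gamma$.

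An irreducible group $H$ with $N \leq H \leq N_{U(V)}(N)$ is \emph{basic} if $H/N$ is maximal solvable in $\Gamma$ and fixes no nonzero isotropic subgroup of $W$. Two groups are \emph{equivalent} if an isometry between their spaces conjugates one to the other. A subgroup of $U(V)$ is \emph{standard} if it has the form
$$G = (H^{(1)} \wr P_1) \times \cdots \times (H^{(t)} \wr P_t),$$
where the $H^{(j)}$ are pairwise inequivalent basic groups, $P_j$ is maximal solvable in $S_{k_j}$, and $V$ is the orthogonal direct sum of $k_j$ copies of the space of $H^{(j)}$, for $1 \leq j \leq t$. In the linear case we require $t = 1$ and $P_1$ transitive. These copies are the \emph{summands} of $G$, and those of dimension one are its \emph{lines}. A set $\Delta$ of summands, not necessarily within one orbit, is a \emph{block} if $g\Delta$ is equal to or disjoint from $\Delta$ for each $g \in G$.

\begin{theorem}\label{thm:main}
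The nonparabolic maximal solvable subgroups of $U(V)$ are precisely the standard subgroups $G$, except for the following:
\begin{enumerate}[\normalfont (E1)]
\item we are in the orthogonal case, and $G$ has a block consisting of two lines or of four isometric lines;
\item $\F = \F_2$ and $G$ has a block of three lines, or $\F = \F_3$ and $G$ has a block of two lines;
\item $\F = \F_q$, and $(q, [K:Z])$ is $(2,3)$, $(3,2)$ or $(5,2)$ for some $H^{(j)}$.
\end{enumerate}
Two of these maximal solvable subgroups are conjugate if and only if, after reordering, their factors $H^{(j)}$ are equivalent and their groups $P_j$ are permutation isomorphic. The equivalence class of a factor $H$ determines, and is determined by, the equivalence class of $N$ and the conjugacy class of $H/N$ in $\Gamma$.
\end{theorem}

In particular there are no exceptions in $\GL_n(D)$ when $\F$ is infinite. For the remaining maximal solvable subgroups, consider a flag $0 = Y_0 < \cdots < Y_r < V$ of totally isotropic subspaces, where $r \geq 0$. Its stabilizer maps, with nilpotent kernel, onto
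\begin{equation}\label{eq:levi}
\GL(Y_1/Y_0) \times \cdots \times \GL(Y_r/Y_{r-1}) \times U(Y_r^\perp/Y_r).
\end{equation}
We call the groups $O_2^+(\F)$, $\GU_2(2)$, $\GU_2(3)$ and $\GU_3(2)$ \emph{small}.

\begin{theorem}\label{thm:parabolic}
The maximal solvable subgroups of $U(V)$ are precisely the preimages of the products $G_1 \times \cdots \times G_{r+1}$, where $G_i$ is nonparabolic maximal solvable in the $i$th factor of \eqref{eq:levi}, except when $r \geq 1$ and $U(Y_{r-1}^\perp/Y_{r-1})$ is small. Such a subgroup determines the flag and the groups $G_i$.
\end{theorem}

The general shape of these groups is classical. Suprunenko \cite[Chapter V]{Sup}, following Jordan, obtained the decomposition into wreath products and the series $T \leq N \leq C_H(K) \leq H$ for linear groups over any field. Over algebraically closed fields he reduced the problem to finite symplectic groups. For division algebras see \cite{Sup62, Zal}, for special linear groups see \cite{Det}, and for connected solvable subgroups see \cite{ABC}. The closest result is due to Korhonen \cite{Kor}, who classified the maximal irreducible solvable subgroups of the finite linear, symplectic and orthogonal groups. To our knowledge, what is new here is the exact criterion for maximality and conjugacy over all infinite fields, for all sesquilinear types, and for the finite unitary groups.

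Some finite ingredients are taken as given. The groups $P_j$, and the factors $G_i \leq \GL_d(q^2)$ in Theorem \ref{thm:parabolic}, are classified in \cite{Jor, Kor}. For $H/N$ see Remark \ref{rem:finite}. None of our proofs uses these classifications. For quadratic forms in characteristic two we treat only irreducible subgroups (Corollary \ref{cor:char2}).

Section \ref{sec:examples} shows that the exceptions are not maximal, and Section \ref{sec:heis} describes Heisenberg subgroups. Theorem \ref{thm:main} is proved in Sections \ref{sec:structure} and \ref{sec:systems}, and Theorem \ref{thm:parabolic} in Section \ref{sec:parabolic}. Section \ref{sec:applications} contains applications. For background on involutions we refer to \cite{KMRT}.

\section{Examples of nonmaximality}\label{sec:examples}

We will often use the fact that a maximal solvable subgroup contains every solvable subgroup that it normalizes. An isometry of a summand is always extended by the identity on the other summands.

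Let $N$ be a Heisenberg subgroup and write $W = \bigoplus_p W_p$ additively, where $W_p$ is the Sylow $p$-subgroup. As $b$ is nondegenerate, $|W| = e^2$ for an integer $e$, and $T$ has an element of order $p$ for each prime $p \mid e$. Taking $p$th powers in $N$ gives maps $\pi_p : W_p \to T/T^p$, which satisfy
\begin{equation}\label{eq:pi}
\pi_p(v+w) = \pi_p(v)\,\pi_p(w)\, b(v,w)^{p(p-1)/2}.
\end{equation}

\begin{lemma}\label{lem:power}
Let $H \leq \GU_n(q)$ be basic and put $m = [K:Z]$. Then $n = me$, the group $T$ is cyclic of order $|(-q)^m - 1|$, and $(q,m) \neq (2,2)$. If $p$ is odd or $4$ divides $|T|$, then every element of $W_p$ has a representative $x \in N$ with $x^p = 1$.
\end{lemma}

\begin{proof}
We have $K = Z \otimes_{\F} \F_{q^m}$ with $*$ trivial on the second factor, which gives $T$. The algebra $C_A(K) = K[N]$ has rank $(n/m)^2 = e^2$ over $K$; see Lemma \ref{lem:graded}(i) below. For $(q,m) = (2,2)$ we would have $T \subseteq Z$, contrary to $K = Z[T]$. Under the last hypothesis $\pi_p$ is a homomorphism into a group of order at most $p$. The orthogonal complement of its kernel is cyclic and $H$-invariant, hence zero.
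\end{proof}

\begin{example}\label{ex:lines}
A standard group satisfying (E1) or (E2) is not maximal solvable.
\end{example}

\begin{proof}
Let $V_\Delta$ be the sum of the lines in the block $\Delta$. The stabilizer of $\Delta$ induces on $V_\Delta$ a monomial group. This lies in a solvable group $X \leq U(V_\Delta)$ that does not permute the lines. Indeed, for four isometric lines take $X = W(F_4) > W(B_4)$, which is defined over $\mathbb{Z}[1/2]$, and otherwise take $X = U(V_\Delta)$. The $G$-conjugates of $X$ generate a direct product, which is solvable and normalized by $G$ but is not contained in $G$.
\end{proof}

\begin{example}\label{ex:fields}
A standard group satisfying (E3) is not maximal solvable.
\end{example}

\begin{proof}
It suffices to treat the basic factor $H$. We first find $N_0 \trianglelefteq H$ with $N = TN_0$ and $T \cap N_0 = U(Z)$. If $(q,m) = (2,3)$ or $(3,2)$, then $|T| = 9$ or $8$, and by Lemma \ref{lem:power} we can take $N_0 = \{x \in N : x^{q+1} = 1\}$.

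Let $(q,m) = (5,2)$, so that $|T| = 24$. By Lemma \ref{lem:power}, the subgroup $\Omega = \{x \in N : x^4 = 1\}$ maps onto $W_2$. Its subgroups of index two that meet $T$ in $\{\pm 1\}$ correspond bijectively, by squaring, to the quadratic forms on $W_2$ with polar form $b$. Now $W_2$ is an orthogonal sum of irreducible $H$-modules. On each of them, the solvable group induced by $H$ has a normal subgroup of odd order with no nonzero fixed vector. By coprime action this subgroup fixes exactly one such quadratic form, which is then $H$-invariant. So one of our subgroups of $\Omega$ is normal in $H$. Let $N_0$ be its product with the Sylow $3$-subgroup of $N$.

In all three cases $Z[N_0] \cong M_e(Z)$. Its centralizer $B \cong M_m(Z)$ is an $H$-invariant $*$-subalgebra containing $K$. In the first two cases put $X = U(B)$, which is the solvable group $\GU_3(2)$ or $\GU_2(3)$. In the third case $H$ acts on $B$ through the normalizer $D_8$ of $T/U(Z) \cong C_4$ in $\operatorname{PGU}_2(5) \cong S_5$. Let $X \leq U(B)$ be the preimage of an $S_4$ containing this $D_8$. In each case $X$ is solvable and $H$-invariant, and $X \not\leq H$ because $X$ does not normalize $T$.
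\end{proof}

\section{Heisenberg subgroups}\label{sec:heis}

Let $K$ be a $*$-simple commutative algebra, and let $K_0$ be the field fixed by $*$. If $K$ is a product of two fields, then ranks, eigenvalues and the theory of central simple algebras over $K$ are understood factor by factor. The group $U(K)$ embeds in the multiplicative group of each factor, so $t - 1$ is a unit whenever $1 \neq t \in U(K)$. If $K = Z[U(K)]$, then either $K = \F$, or $K$ is a quadratic \'etale algebra over $K_0$.

The first lemma is essentially well known; compare the armatures of \cite{Tig}.

\begin{lemma}\label{lem:graded}
Let $K \subseteq A$ be $*$-simple. Let $N \leq U(C_A(K))$ have centre $T = U(K)$, with $W = N/T$ abelian. Then:
\begin{enumerate}[\normalfont (i)]
\item $W$ is finite, and $K[N] = \bigoplus_{w \in W} Kw$ is central simple over $K$;
\item every automorphism of $N$ that is trivial on $T$ and on $W$ is inner;
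\item every $N$-invariant commutative $*$-subalgebra between $K$ and $K[N]$ has the form $\bigoplus_{w \in I} Kw$, with $I \leq W$ isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
By conjugation, $N$ acts on the modules $Kw$ through pairwise distinct characters. So their sum is direct, and any $N$-invariant $K$-submodule is $\bigoplus J_w w$ for some ideals $J_w$ of $K$. This gives (i). Part (ii) holds since $b$ identifies $W$ with $\Hom(W,T)$. In (iii), taking powers gives $J_w \subseteq J_{-w} = J_w^*$. Hence $J_w$ is $0$ or $K$, and the claim follows.
\end{proof}

If $N$ is Heisenberg, then $C_A(N) = K$. So by (ii) the group $\Gamma$ acts faithfully on the pair $(K,W)$, and in particular it is finite. If $H$ is basic, then by (iii),
\begin{equation}\label{eq:Kmax}
\text{$K$ is maximal among the $H$-invariant commutative $*$-subalgebras.}
\end{equation}

\begin{lemma}\label{lem:dense}
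Let $\F$ be infinite, and let $L$ be a commutative $*$-subalgebra containing an element $x$ with $x - x^*$ invertible. Then every subgroup $X$ of finite index in $U(L)$ spans $L$ over $\F$. In particular $U(L)$ is infinite.
\end{lemma}

\begin{proof}
For all but finitely many $a \in \F$, the element $u(a) = (1 + ax^*)(1+ax)^{-1}$ is defined and lies in $U(L)$. Infinitely many of these values of $a$ give elements of one coset $cX$. So the rational function $u$ takes all its values in the subspace $c\,\F[X]$. Since $u(0) = 1$, this subspace is $\F[X]$. The derivative of $u$ at $0$ is $x^* - x$, so $x^* - x \in \F[X]$. For suitable $a \neq 0$ we get $1 + ax = a(x^* - x)(u(a) - 1)^{-1} \in \F[X]$. Finally, the elements $x$ with $x - x^*$ invertible form a nonempty Zariski open subset of $L$, so they span $L$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $H$ be basic, with Heisenberg subgroup $N$. If $H$ normalizes a Heisenberg subgroup $N'$ with the same algebra $K$, then $N' = N$.
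\end{lemma}

\begin{proof}
Put $W' = N'/T$. Both $|W|$ and $|W'|$ equal the rank of $C_A(K)$ over $K$. By \eqref{eq:Kmax}, $W'$ has no nonzero $H$-invariant isotropic subgroup. So every $H$-invariant subgroup of $W'$ is nondegenerate, and $W'$ is completely reducible for $H$. By Clifford's theorem it is completely reducible for $N$.

If $x \in N'$ and $[x,N] \leq T$, then $x \in N$ by Lemma \ref{lem:graded}(ii). The same holds with $N$ and $N'$ exchanged. Thus $C_{W'}(N) = W \cap W'$, and the abelian group $\overline{W} = W/(W \cap W')$ acts faithfully on $W'$. Write $W' = (W \cap W') \oplus M_1 \oplus \cdots \oplus M_s$ with the $M_i$ irreducible for $N$. An irreducible abelian group is semiregular on nonzero vectors, so
$$\prod_i |M_i| = |\overline{W}| \leq \prod_i (|M_i| - 1).$$
This forces $s = 0$, and so $W = W'$.
\end{proof}

We now list the Heisenberg subgroups. A \emph{datum} $\mathfrak{d} = (K,W,b,\pi)$ consists of:
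\begin{itemize}
\item a finite-dimensional commutative $Z$-algebra $K$ with an involution extending that of $Z$, which is $*$-simple and spanned over $Z$ by $T = U(K) \neq 1$;
\item an abelian group $W$ of order $e^2$ and squarefree exponent, with a nondegenerate alternating pairing $b : W \times W \to T$;
\item maps $\pi_p : W_p \to T/T^p$ satisfying \eqref{eq:pi}.
\end{itemize}
An isomorphism of data is a pair $(\sigma,g)$, where $\sigma$ is an isomorphism of $Z$-algebras with involution, $g$ is an isomorphism of groups, and
$$b(gv,gw) = \sigma(b(v,w)), \qquad \pi_p(gv) = \sigma(\pi_p(v)).$$
In the linear case $K = L \times L$ and $T \cong L^\times$, where $L/\F$ is any finite field extension.

Choose a symplectic basis $u_i, v_i$ of $W$, with $u_i$ and $v_i$ of prime order $p_i$. Let $\alpha_i, \beta_i \in T$ represent $\pi_{p_i}(u_i)$ and $\pi_{p_i}(v_i)$. Consider the relations
$$x_i^{p_i} = \alpha_i, \qquad y_i^{p_i} = \beta_i, \qquad [x_i,y_i] = b(u_i,v_i),$$
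where generators with different indices commute. They define a central extension $N(\mathfrak{d})$ of $W$ by $T$, and a tensor product $C(\mathfrak{d})$ of symbol algebras over $K$. The involution of $K$ extends to one of $C(\mathfrak{d})$ that inverts $N(\mathfrak{d})$. Any central extension with invariants $b$ and $\pi$ has this presentation. So isomorphisms of data lift to these groups and algebras, uniquely up to conjugation by $N(\mathfrak{d})$.

\begin{prop}\label{prop:data}
Let $\mathfrak{d}$ be a datum.
\begin{enumerate}[\normalfont (i)]
\item In the linear case, $\mathfrak{d}$ belongs to a Heisenberg subgroup of $\GL_n(D)$ if and only if $n \deg D = e[L:\F]$ and the first factor of $C(\mathfrak{d})$ is Brauer equivalent to $D \otimes_\F L$. This subgroup is unique up to conjugacy, and $\Gamma = \Aut(\mathfrak{d})$.
\item Otherwise fix $D$, its involution and the sign of the form. Then $\mathfrak{d}$ occurs for some form on $D^n$ if and only if $n \deg D = e[K:Z]$, the algebra $C(\mathfrak{d})$ is Brauer equivalent to $D \otimes_Z K$, and, when $K = \F$, the involutions of $C(\mathfrak{d})$ and $A$ are both orthogonal or both symplectic. In that case $\Aut(\mathfrak{d})$ acts naturally on a principal homogeneous space $\Phi$ of $K_0^\times/\{\lambda^*\lambda : \lambda \in K^\times\}$. The equivalence classes of Heisenberg subgroups with datum $\mathfrak{d}$ correspond to the orbits on $\Phi$, and $\Gamma$ is the point stabilizer.
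\end{enumerate}
\end{prop}

\begin{proof}
Put $C = C(\mathfrak{d})$ and consider (ii). By the centralizer theorem, the first two conditions are equivalent to the existence of an embedding $C \subseteq \End_D(V)$, where $V = D^n$, in which $C$ is the centralizer of $K$. Then $C \otimes_Z D^{\mathrm{op}}$ is a matrix algebra over $K$, and $V$ is its natural module. In particular $V$ is unique up to isomorphism. So each automorphism of $\mathfrak{d}$ is induced by an element $x \in \GL(V)$, unique modulo $K^\times N(\mathfrak{d})$. The same argument over $L$ proves (i).

The conjugate dual of $V$ is also the natural module. Hence the sesquilinear forms satisfying $f(cu,v) = f(u,c^*v)$ for $c \in C$ make up a free $K$-module of rank one, whose generators are nondegenerate. Conjugate transposition acts $*$-semilinearly on this module. If $K \neq \F$, then by Galois descent the forms of the required sign make up a one-dimensional $K_0$-space. They are trace-valued, since $\theta + \theta^* = 1$ for some $\theta \in K$. If $K = \F$, the form is unique up to a scalar, and it has the required sign exactly when the third condition holds.

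Let $\Phi$ be the set of these nonzero forms modulo the automorphism group $K^\times$ of the module $V$. Here $\lambda \in K^\times$ multiplies a form by $\lambda^*\lambda$. Transporting forms by the elements $x$ above gives the action of $\Aut(\mathfrak{d})$ on $\Phi$. Every equivalence between two of the resulting Heisenberg subgroups is such an element $x$, and the remaining claims follow.
\end{proof}

\begin{remark}\label{rem:finite}
We have $\Gamma \leq \Aut(K/Z,*) \times \prod_p \operatorname{GSp}(W_p)$. If $H$ is basic, enlarge each projection of $H/N$ to a maximal solvable subgroup of that factor. This gives $H/N = \Gamma \cap (\Sigma \times \prod_p M_p)$, where $M_p$ is maximal solvable in $\operatorname{GSp}(W_p)$ and fixes no nonzero isotropic subspace. Such groups $M_p$ are the subject of \cite{Kor}. Nothing more can be said about $\Sigma$ in general, since every finite group is a Galois group over some infinite field.
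\end{remark}

\section{Structure of maximal solvable subgroups}\label{sec:structure}

In this section we show that every nonparabolic maximal solvable subgroup is standard. The choice of $T$ and $N$ follows Jordan and Suprunenko. The main point is to prove that $N$ spans $C_A(K)$ in the presence of a form.

\begin{lemma}\label{lem:reduced}
If $G$ is nonparabolic, then every $G$-invariant commutative $*$-subalgebra is reduced.
\end{lemma}

\begin{proof}
Otherwise let $J$ be the last nonzero power of its nilradical. Then $J^*J = J^2 = 0$, so $JV$ is nonzero, proper, totally isotropic and $G$-invariant.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $H$ be nonparabolic and maximal solvable in $U(V)$, where $V \neq 0$. Suppose that $H$ has a maximal abelian normal subgroup $T$ such that $K = Z[T]$ is $*$-simple. Then $H$ is basic.
\end{lemma}

\begin{proof}
The abelian group $U(K)$ is normalized by $H$, so $T = U(K)$. If $T = 1$, then $H = 1$ and hence $U(V) = 1$. This forces $\F$ to be infinite of characteristic two. But then $\theta + \theta^* = 1$ for some $\theta \in A$, as $f$ is trace-valued, and $U(Z[\theta]) \neq 1$ by Lemma \ref{lem:dense}. So $T \neq 1$.

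Put $H_0 = C_H(K)$. Choose $N \trianglelefteq H$ maximal subject to $T \leq N \leq H_0$ and $W = N/T$ abelian. By the maximality of $T$, the centre of $N$ is $T$, and $W$ has no nonzero $H$-invariant isotropic subgroup. The exponent $d$ of $W$ is squarefree, since $(d/p)W$ is isotropic when $p^2 \mid d$. Also $C_H(N) = T$. Otherwise $C_H(N)/T$ would contain a nontrivial abelian normal subgroup of $H/T$, with which we could enlarge $N$.

By Lemma \ref{lem:graded} we have $C_A(K) = K[N] \otimes_K B$, where $B = C_A(N)$ is an $H$-invariant $*$-subalgebra, central simple over $K$. Since $C_H(N) = T$,
\begin{equation}\label{eq:dagger}
\text{every $H$-invariant solvable subgroup of $U(B)$ lies in $T$.}
\end{equation}
We will show that $B = K$.

We first claim that each $h \in H_0$ acts on $B$ as conjugation by some $c \in B$ with $c^*c \in \F^\times$. For this we use an intertwiner of the kind familiar from the Weil representation. Write $\varphi(x) = hxh^{-1}$ and $W_0 = C_W(h)$, and let $\hat{w} \in N$ represent $w \in W$. The character $w \mapsto \varphi(\hat{w})\hat{w}^{-1}$ of $W_0$ has the form $b(v,\cdot)$ for some $v \in W$. So after multiplying $h$ by an element of $N$, we may assume that this character is trivial. Then
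$$a = \sum_{w \in W/W_0} \varphi(\hat{w})\hat{w}^{-1}$$
is well defined, and $\varphi(x)a = ax$ for all $x \in N$. Thus $a^*a \in K[N]$ centralizes $N$, and so lies in $K$. The terms of $a$ are unitary and lie in distinct cosets of $T$, whence $a^*a = |W:W_0|$. This is nonzero in $\F$, as $T$ has elements of every prime order dividing $|W|$. Now $c = a^{-1}h$ proves the claim.

Let $X$ be the group of all units of $B$ that act on $B$ as some element of $H_0$ does. It is solvable and $H$-invariant, so $X \cap U(B) = T$ by \eqref{eq:dagger}.

Consider first the case $K = \F$. Then $H = H_0$, $T = \{\pm 1\}$ and $\chr \F \neq 2$. For $c$ as in the claim, $c^2/(c^*c) \in X \cap U(B)$. So $H$ acts on $B$ as an elementary abelian $2$-group. If $B \neq \F$, then $B$ has nonzero skew elements, and among them a common eigenvector $x$ for $H$. The abelian group $U(\F[x])$ is $H$-invariant. It contains $(1+\alpha x)(1-\alpha x)^{-1} \neq \pm 1$ for suitable $\alpha \in \F$, contrary to \eqref{eq:dagger}. So $B = K$.

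Now let $K \neq \F$. If $\F$ is infinite, then Lemma \ref{lem:dense} and \eqref{eq:dagger} show that
\begin{equation}\label{eq:nosub}
\text{no $H$-invariant commutative $*$-subalgebra of $B$ properly contains $K$.}
\end{equation}
We show that each $c$ from the claim lies in $K$. If $\F$ is finite, a multiple of $c$ by an element of $Z^\times$ is unitary, so it lies in $T$. If $\F$ is infinite, then $c^{-1}c^g \in X \cap U(B) = T$ for all $g \in H$, because $c^*c \in \F$ is fixed by $g$. So $K[c]$ is an $H$-invariant commutative $*$-subalgebra, and \eqref{eq:nosub} applies.

Hence $H_0$ centralizes $B$. The finite group $\Sigma = H/H_0$ acts semilinearly on $B$ and faithfully on $K$. As it commutes with $*$, only its identity element fixes a factor of $K$ pointwise. So $K$ is Galois over $K^\Sigma$, and $B = K \otimes_{K^\Sigma} B^\Sigma$ by Galois descent.

Suppose that $B \neq K$. If $\F$ is finite, then $B^\Sigma$ contains $Z$, and $U(B^\Sigma)$ is a general linear or unitary group of degree greater than one. A noncentral element of it generates a subgroup contradicting \eqref{eq:dagger}. If $\F$ is infinite, take $y \in B^\Sigma \setminus K$. Put $x = y$ if $y + y^* \in K$, and $x = y + y^*$ otherwise. Then $K[x]$ contradicts \eqref{eq:nosub}.

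Thus $B = K$ and $N$ is Heisenberg. The $N$-invariant subspaces of $V$ are the images of the idempotents of $K$. Those other than $0$ and $V$ are totally isotropic, so $H$ is irreducible. Finally, $H/N$ is maximal solvable in $\Gamma$ by the maximality of $H$.
\end{proof}

\begin{prop}\label{prop:standard}
Every nonparabolic maximal solvable subgroup $G$ of $U(V)$ is standard.
\end{prop}

\begin{proof}
Let $T$ be a maximal abelian normal subgroup of $G$, and put $E = Z[T]$. Then $T = U(E)$. By Lemma \ref{lem:reduced} we have $E = K_1 \times \cdots \times K_k$ with each $K_i$ $*$-simple. Correspondingly $T = \prod T_i$ and $V = V_1 \perp \cdots \perp V_k$, and $G$ permutes the $V_i$.

Let $H_i$ be the group induced on $V_i$ by its stabilizer in $G$. If $X \leq U(V_i)$ is solvable and $H_i$-invariant, then its $G$-conjugates generate a direct product, so $X \leq G$. It follows that $H_i \leq G$, that $H_i$ is maximal solvable in $U(V_i)$, and that $T_i$ is a maximal abelian normal subgroup of $H_i$. Summing the $G$-translates of an invariant subspace shows that $H_i$ is nonparabolic. So $H_i$ is basic by Lemma \ref{lem:basic}.

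Sort the $H_i$ into equivalence classes, with representatives $H^{(j)}$ and sizes $k_j$. Each $H^{(j)}$ is self-normalizing, being maximal solvable. So $G$ lies in $\prod_j H^{(j)} \wr S_{k_j}$ and contains the base group. By maximality, its image in $\prod_j S_{k_j}$ is a product of maximal solvable subgroups $P_j$. In the linear case $G$ is transitive on the $V_i$, since it is irreducible.
\end{proof}

\section{Systems of imprimitivity}\label{sec:systems}

In this section we complete the proof of Theorem \ref{thm:main}. Let $G$ be a standard group satisfying none of (E1)--(E3). Denote its summands by $V_1, \ldots, V_k$, the objects attached to $V_i$ by $H_i, N_i, T_i, K_i, W_i$, and the projection onto $V_i$ by $\varepsilon_i \in A$. Put $E = \prod K_i$.

The $V_i$ are irreducible and pairwise nonisomorphic for $\prod H_i$. So every $G$-invariant subspace is a sum of some of them, and $G$ is nonparabolic.

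An orthogonal system of imprimitivity gives an invariant commutative $*$-subalgebra, spanned by its projections. The next lemma is therefore an analogue of \cite[Theorem 1.1]{KL}. The pairs of lines in its proof correspond to the exception found there.

\begin{lemma}\label{lem:unique}
Every $G$-invariant commutative $*$-subalgebra $E'$ is contained in $E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reduced}, $E'$ is reduced. We first show that $E'$ centralizes $K_i$ whenever $K_i \neq \F$. It suffices to find a subgroup $X \neq 1$ of $T_i$ that centralizes $E'$ and whose restriction to $V_i$ spans $K_i$ over $Z$. Indeed, $\varepsilon_i$ is a polynomial in any $1 \neq t \in X$, because $t - 1$ is invertible on $V_i$ and zero on the other summands. If $\F$ is infinite, we can take $X = C_{T_i}(E')$ by Lemma \ref{lem:dense}, since $\Aut_\F(E')$ is finite.

Let $\F = \F_q$, put $Q = -q$, and extend scalars from $Z$ to its algebraic closure. We show that $T = \prod T_i$ centralizes $E'$. The weights of $T$ on $V_i$ are $\lambda_i^{Q^a}$ for $0 \leq a < [K_i:Z]$, where $\lambda_i$ is faithful on $T_i$ and trivial on the other factors. Suppose that $0 \neq x \in E'$ has weight $\alpha \neq 1$. Since $x$ is not nilpotent, we may replace it by a power and assume that $\alpha$ has prime order $p$. For the same reason, there is a weight $\lambda$ of $V$ such that all $\lambda\alpha^j$ are weights of $V$.

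If $\lambda$ and $\lambda\alpha$ belonged to different summands, then $\lambda\alpha^2 = (\lambda\alpha)^2\lambda^{-1}$ would be nontrivial on two factors of $T$, as all $|T_i| \geq 3$. So these $p$ weights belong to one summand $V_i$. With $m = [K_i:Z]$, we get $p \leq m$ and $\alpha = \lambda^{Q^a - 1}$ for some $0 < a < m$. Putting $d = \gcd(a,m)$, we have
$$q^{m/2} - 1 \leq \left| \frac{Q^m - 1}{Q^d - 1} \right| = p \leq m.$$
Thus $(q,m) = (3,2)$, or $q = 2$ and $m \leq 5$. For $q = 2$ and $m = 4, 5$ the quotient is $5$ and $11$ respectively, which is too large. The other cases are excluded by (E3) and Lemma \ref{lem:power}.

For any $\F$, we may now enlarge $E'$ so that it contains all $K_i \neq \F$. Then $\varepsilon_i E' = K_i$ for these $i$, by \eqref{eq:Kmax}. Discarding these summands, we may assume that every $K_i$ is $\F$. In particular $\chr \F \neq 2$.

Put $A_{ij} = \varepsilon_i A \varepsilon_j$. The eigenspaces of $\prod T_i = \{\pm 1\}^k$ on $A$ are $\bigoplus_i A_{ii}$ and the spaces $A_{ij} \oplus A_{ji}$ with $i \neq j$. So $E'$ is the sum of its intersections with them. The first intersection lies in $E$, by \eqref{eq:Kmax} applied to its projections.

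Call $\{i,j\}$ an \emph{edge} if $E'$ meets $A_{ij} \oplus A_{ji}$ nontrivially. In that case, for some sign $s$, the space $\{x \in A_{ij} : x + sx^* \in E'\}$ is nonzero. It is stable under left multiplication by $N_i$ and right multiplication by $N_j$. These groups span $A_{ii}$ and $A_{jj}$, so the space is all of $A_{ij}$. Commutativity of $E'$ now gives $xy^* = yx^*$ for all $x,y \in A_{ij}$. Such products span $A_{ii}$, so $*$ is the identity on $A_{ii}$, and $A_{ii} = \F$. Likewise $A_{jj} = \F$. Hence we are in the orthogonal case, and $V_i$ and $V_j$ are lines.

Distinct edges $\{i,j\}$ and $\{i,l\}$ would give noncommuting elements of $E'$. So the edges are pairwise disjoint, and each is a block of two lines. By (E1) there are no edges, and $E' \subseteq E$.
\end{proof}

\begin{prop}\label{prop:inclusion}
If $G$ is contained in a standard group $G'$, then $G$ and $G'$ have the same summands and the same Heisenberg subgroups.
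\end{prop}

\begin{proof}
Let $V'$ be a summand of $G'$, with attached objects $H', N', T', K', W'$. Apply Lemma \ref{lem:unique} to the product of the algebras $K'$ over all summands of $G'$. After renumbering, we get
$$V' = V_1 \perp \cdots \perp V_r, \qquad K' \subseteq K_1 \times \cdots \times K_r.$$
Here $\Delta = \{V_1, \ldots, V_r\}$ is a block for $G$, and $H_1 \times \cdots \times H_r \leq H'$. By Lemma \ref{lem:rigid}, it suffices to prove that $r = 1$ and $K' = K_1$. Note that each $x \in N' \setminus T'$ is conjugate in $N'$ to $\eta x$ for some $\eta \in T'$ of prime order.

\emph{Step 1: if $r > 1$, then $|T'| \leq 4$.} For $\zeta \in T'$, let $t_i(\zeta) \in T_i$ act as $\zeta$ on $V_i$ and trivially on the other summands. If $|T'| > 4$, choose $\zeta$ of order greater than $4$, possibly infinite, and put $t = t_1(\zeta)$. Conjugation by $t$ on $K'[N']$ is $K'$-linear and is annihilated by $(x-1)(x-\zeta)(x-\zeta^{-1})$. On the span of an orbit of length $l$ of $\langle t \rangle$ on $W'$, it has minimal polynomial $x^l - \gamma$ for some $\gamma$. So $l \leq 3$. Moreover $l = 2$ would force $\zeta^4 = 1$, and $l = 3$ would force $\zeta^3 = 1$.

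Hence $t$ centralizes $W'$, and $t \in N' \setminus T'$. Its set of eigenvalues $\{1,\zeta\}$ is then stable under multiplication by some $\eta \neq 1$. This gives $\zeta^2 = 1$, a contradiction.

\emph{Step 2: $r = 1$.} Suppose that $r > 1$. By Step 1 and Lemmas \ref{lem:power} and \ref{lem:dense}, we have $K' = Z$ and one of the following holds:
\begin{itemize}
\item $\F$ is infinite, $|T'| = 2$, and $N'$ has exponent dividing $4$;
\item $\F = \F_2$, $|T'| = 3$, and $N'$ has exponent $3$;
\item $\F = \F_3$, $|T'| = 4$, and $N'$ has exponent $4$.
\end{itemize}
In the first case $H'$ is finite, so $T_i = \{\pm 1\}$ for $i \leq r$. In all cases these $T_i$ are cyclic, and $N'$ is a $p$-group with $p \in \{2,3\}$. Let $\zeta$ generate $T'$, and put $X = \langle t_1(\zeta), \ldots, t_r(\zeta) \rangle$. This $p$-group is normalized by the stabilizer $G_\Delta$.

We claim that $X \cap N'$ contains a nonscalar element $z$. If $X$ centralizes $W'$, then $X \leq N'$ and the claim holds. Otherwise $I = [W',X] \cap C_{W'}(X)$ is nonzero and $G_\Delta$-invariant. It is isotropic, as $C_{W'}(X) = [W',X]^\perp$. The $G$-conjugates of its preimage in $N'$ generate a commutative $*$-subalgebra, so by Lemma \ref{lem:unique} this preimage lies in $T_1 \times \cdots \times T_r$. It contains a nonscalar $z$ with $z^p = 1$; for finite $\F$ this uses Lemma \ref{lem:power}. Since each $T_i$ is cyclic, $z \in X$.

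Choose $w \in N'$ with $z^w = \eta z$ and $\eta \neq 1$. The eigenspaces of $z$ are sums of summands $V_i$, and $w$ fixes none of them. So $w^{-1}V_i \perp V_i$ for all $i \leq r$. For $h \in H_i$, the element $h^{-1}h^w \in N'$ therefore acts on $V_i$ as $h^{-1}$. Thus the exponent of $H_i$ divides that of $N'$. This shows that $T_i$ consists of scalars and that $H_i$ is a $p$-group. If $W_i \neq 0$, then $H_i$ would fix a nonzero element of $W_i$, which generates an isotropic subgroup. So $W_i = 0$, and $V_i$ is a line.

The element $t_1(\zeta)^{-1}t_1(\zeta)^w$ of $N'$ has eigenvalues $\zeta^{-1}$, $\zeta$, and $1$ repeated $r-2$ times. If $r > 2$ it is nonscalar, so some $\eta$ of order $p$ is also an eigenvalue of multiplicity $r - 2$. This gives $(|T'|,r) = (2,4)$ or $(3,3)$. If $r = 2$, then $|W'| = 4$, so $(|T'|,r) = (2,2)$ or $(4,2)$. The last three possibilities are excluded by (E1) and (E2).

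In the case $(2,4)$ we may assume that $z = t_1(-1)t_2(-1)$. Since $\{V_1,V_2\}$ is not a block, some $g \in G$ maps it to a pair that meets it in exactly one line. Then $g \in G_\Delta$, and $\langle -1, z, z^g \rangle$ is a normal subgroup of $N'$ whose weight spaces are the four lines. As $N'$ is irreducible, it permutes these lines transitively. So they are isometric, which is excluded by (E1).

\emph{Step 3: $K' = K_1$.} If $\F$ is infinite, this follows from Lemma \ref{lem:dense}, since $T'$ has finite index in $H'$ and hence in $T_1$.

Let $\F = \F_q$. Put $s = [K_1:K']$ and $R = (-q)^{[K':Z]}$, so that $|T'| = |R-1|$ and $|T_1| = |R^s - 1|$. Suppose that $s > 1$. Since $|W'| = s^2|W_1|$, every prime divisor of $s$ divides $R - 1$.

The cyclic group $(T_1 \cap N')/T'$ has squarefree order $c$. If a prime $p$ divides $c$, then $p$ divides $|T'|$, so all elements of order $p$ in $T_1$ lie in $T'$. By Lemma \ref{lem:power} applied to $H'$, it follows that either $c = 1$, or $c = 2$ and $R \equiv 3 \pmod 4$.

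A generator $t$ of $T_1$ acts on $W'$ with order $|T_1:T'|/c$. It has an orbit of this length, since each $W'_p$ contains a vector whose annihilator is the minimal polynomial of $t$ on $W_p'$. On the other hand $t$ is semisimple with at most $s$ eigenvalues over $K'$. So conjugation by $t$ on $K'[N']$ has a minimal polynomial of degree at most $s^2 - s + 1$. Therefore
$$\left| \frac{R^s - 1}{R - 1} \right| \leq c\,(s^2 - s + 1).$$

The left side is at least $(|R|^s - 1)/(|R|+1)$. This rules out $s \geq 4$: for $|R| \geq 4$ use $c \leq 2$, for $R = -3$ use $c = 1$, and for $R = -2$ use $c = 1$ and $s \geq 9$. If $s = 3$, then $R \equiv 1 \pmod 3$ and $R^2 + R + 1 \leq 14$, so $R = -2$. If $s = 2$, then $R$ is odd and $|R+1| \leq 3c$. As $R$ is negative or a square, this gives $R = -3$ or $R = -5$. In each case $K' = Z$ and $H_1$ is as in (E3), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
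By Proposition \ref{prop:standard} and Examples \ref{ex:lines} and \ref{ex:fields}, a nonparabolic maximal solvable subgroup is standard and is not one of the exceptions.

Conversely, let $G$ be standard and not an exception, and let $G' \geq G$ be maximal solvable. Then $G'$ is nonparabolic, hence standard. By Proposition \ref{prop:inclusion} it has the same $V_i$ and $N_i$ as $G$. Since $H_i/N_i$ is maximal solvable in $N_{U(V_i)}(N_i)/N_i$, it also has the same $H_i$. Since each $P_j$ is maximal solvable, we conclude that $G = G'$.

Finally, Proposition \ref{prop:inclusion} with $G' = G$ shows that the $V_i$ and $N_i$ are determined by $G$. Hence so are the $H_i$ and $P_j$. This gives the statements about conjugacy and equivalence.
\end{proof}

\section{Parabolic subgroups}\label{sec:parabolic}

Let $Y$ be a nonzero proper totally isotropic subspace. Let $R_Y$ be the group of isometries that are trivial on $Y$, $Y^\perp/Y$ and $V/Y^\perp$. We use the following standard consequences of the Witt decomposition. The group $R_Y$ induces on $Y^\perp$ all of $1 + \Hom(Y^\perp/Y, Y)$, and $R_Y \neq 1$ unless $U(V) = O_2^+(\F)$. There is a homomorphism $\alpha \mapsto d_\alpha$ from $\F^\times$ to $U(V)$ such that $d_\alpha$ acts on the three factors above as $\alpha$, $1$ and $\alpha^{-1}$. If $\alpha^2 \neq 1$, then $C_{R_Y}(d_\alpha) = 1$.

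In the next lemma we also allow $U(V) = \GL_n(q^2)$.

\begin{lemma}\label{lem:radical}
If a nonparabolic solvable group $G$ contains $R_Y$ and all $d_\alpha$, then $U(V)$ is small.
\end{lemma}

\begin{proof}
Let $\F$ be infinite. By Proposition \ref{prop:standard} we may assume that $G$ is standard. Then $T = \prod T_i$ is a normal subgroup of finite index, and it has no nontrivial unipotent element. So $d_\alpha \in T$ for some $\alpha$ with $\alpha^2 \neq 1$, and $[d_\alpha,R_Y] \leq T \cap R_Y = 1$. Hence $R_Y = 1$ and $U(V)$ is small.

Now let $\F$ be finite, and let $Y' \neq Y$ be any $G$-translate of $Y$. Put $X = Y \cap Y'$. The spaces $Y \cap Y'^\perp$ and $Y' \cap Y^\perp$ contain $X$ and have the same dimension. Suppose that they contain vectors $y$ and $y'$ outside $X$. Then elements of $R_Y$ and $R_{Y'}$ induce the nonsolvable group $\operatorname{SL}_2(q^2)$ on $\langle y,y' \rangle$, which is impossible.

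So we are in the unitary case, $X$ is the radical of $Y + Y'$, and $Y/X$ and $Y'/X$ are opposite in $X^\perp/X$. The unipotent radicals of their stabilizers generate a noncentral normal subgroup of $U(X^\perp/X)$. This subgroup is induced by a subgroup of $G$, so it is solvable. Hence $U(X^\perp/X)$ is small, and $\dim Y/X = 1$.

Thus any two translates of $Y$ meet in a hyperplane of each. Such a family either has a common hyperplane, or spans a space of dimension $\dim Y + 1$. So $X$ is the intersection of the family or the radical of its span. In both cases $X$ is $G$-invariant. Therefore $X = 0$ and $U(V)$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
Let $G$ be maximal solvable, and choose a maximal $G$-invariant flag. The projections of $G$ to the factors of \eqref{eq:levi} are nonparabolic. By maximality they are maximal solvable, and $G$ is the preimage of their product. The exception cannot occur, since small groups are solvable and so we could enlarge $G$ by omitting $Y_r$.

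Conversely, let $G$ be such a preimage and not an exception. We claim that every nonzero proper $G$-invariant totally isotropic subspace $Y$ is one of the $Y_i$. This is clear for $r = 0$. For $r \geq 1$, by induction in $Y_1^\perp/Y_1$ it suffices to show that $Y \supseteq Y_1$.

If not, then $Y \cap Y_1 = 0$, since $G$ is irreducible on $Y_1$. The action of $R_{Y_1} \leq G$ then gives $Y \cap Y_1^\perp = 0$. This is absurd in the linear case. Otherwise $V/Y_1^\perp$ is irreducible, so
$$V = Y_1 \oplus (Y_1 + Y)^\perp \oplus Y.$$
This decomposition is $G$-invariant, so $R_{Y_1} = 1$. Then $U(V) = O_2^+(\F)$, which was excluded. This proves the claim.

Let $G' \geq G$ be maximal solvable. By the claim, its flag is part of the flag of $G$. Suppose that $Y_{i+1}$ is the first missing term. Then $G'$ induces a nonparabolic group on $Y_j/Y_i$, where $Y_j$ is the next term of its flag, or on $Y_i^\perp/Y_i$ if there is no such term. This group satisfies the hypothesis of Lemma \ref{lem:radical} for $Y_{i+1}/Y_i$. So we are in the second case, and $U(Y_i^\perp/Y_i)$ is small. This forces $i = r - 1$, which was excluded. Hence the two flags agree, and $G' = G$ by the maximality of the $G_i$. The claim also gives the uniqueness of the flag.
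\end{proof}

\section{Applications}\label{sec:applications}

For $\GL_n(D)$, Theorem \ref{thm:main} and Proposition \ref{prop:data}(i) give the following answer, over infinite fields, to the problem that motivated \cite{KL}.

\begin{cor}\label{cor:linear}
Let $D$ have infinite centre $\F$. The conjugacy classes of irreducible maximal solvable subgroups of $\GL_n(D)$ correspond bijectively to the isomorphism classes of triples $(\mathfrak{d},S,P)$, where:
\begin{enumerate}[\normalfont (i)]
\item $\mathfrak{d}$ is a datum over a finite extension $L/\F$, whose product of symbol algebras over $L$ is Brauer equivalent to $D \otimes_\F L$;
\item $S$ is maximal solvable in $\Aut(\mathfrak{d})$ and fixes no nonzero isotropic subgroup of $W$;
\item $P \leq S_k$ is transitive and maximal solvable, and $n \deg D = ke[L:\F]$.
\end{enumerate}
\end{cor}

The power maps can change the answer completely, as the next example shows.

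\begin{example}
Let $L = \mathbb{Q}(\alpha)$ with $\alpha^3 - 3\alpha + 1 = 0$. Its Galois group is generated by $\sigma : \alpha \mapsto 1/(1-\alpha)$. Let $W = \F_2^2$, and let $\pi_2$ take the values $\alpha$, $\sigma\alpha$, $\sigma^2\alpha$ on the nonzero vectors. Their product is $-1$, so \eqref{eq:pi} holds. The quaternion algebra $(\alpha,\sigma\alpha) \cong (\alpha,1-\alpha)$ is split. The three values are negative at different real places, so they are distinct modulo squares. Hence $\Aut(\mathfrak{d}) \cong C_3$, acting irreducibly on $W$. We obtain a maximal solvable subgroup $L^\times.A_4$ of $\GL_6(\mathbb{Q})$ whose $L$-linear part is nilpotent of class two.
\end{example}

Over finite fields, and for definite forms, the data become elementary.

\begin{cor}\label{cor:table}
Up to equivalence, the Heisenberg subgroups of basic subgroups of $\GU_n(q)$, and of the compact groups $U(n)$, $O(n)$ and $\Sp(n)$, are among the following. Here $|W| = e^2$, and $\Sp^\nu(W)$ denotes the set of $g \in \Aut(W)$ with $b(gv,gw) = b(v,w)^\nu$.
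$$\begin{array}{llll}
\text{group} & K & n & \Gamma \\ \hline
\GU_n(q) & Z \otimes \F_{q^m} & me & \{(j,g) : j \in \mathbb{Z}/m,\ g \in \Sp^{(-q)^j}(W),\ \pi_2 g = \pi_2\} \\
U(n) & \mathbb{C} & e & \Sp^1(W) \\
O(n) & \mathbb{C} & 2e & \{(\nu,g) : \nu = \pm 1,\ g \in \Sp^\nu(W)\} \\
O(n) & \mathbb{R} & e = 2^l & O^+_{2l}(2) \\
\Sp(n) & \mathbb{C} & e & \{(\nu,g) : \nu = \pm 1,\ g \in \Sp^\nu(W)\} \\
\Sp(n) & \mathbb{R} & e/2 = 2^{l-1} & O^-_{2l}(2)
\end{array}$$
In the first row, every prime divisor of $e$ divides $|T| = |(-q)^m - 1|$. The maps $\pi_p$ are then trivial, except that $\pi_2$ is a quadratic form of either type when $|T| \equiv 2 \pmod 4$. Each choice of parameters gives one equivalence class.
\end{cor}

\begin{proof}
We apply Proposition \ref{prop:data}(ii). Over a finite field, Brauer groups vanish and $\Phi$ is a point. The group $\Aut(K/Z,*)$ is cyclic of order $m$, with a generator acting on $T$ as $t \mapsto t^{-q}$. Lemma \ref{lem:power} gives the maps $\pi_p$.

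For a definite form, $K$ is $\mathbb{R}$ or $\mathbb{C}$. In the first case $\pi_2$ is a quadratic form, whose type is fixed by the Brauer class of $D$. In the second case $T$ is divisible, so all $\pi_p$ are trivial. Since $N$ is compact, $\Phi$ consists of a positive definite class and a negative definite class, and $\Aut(\mathfrak{d})$ fixes both.
\end{proof}

All subgroups of these compact groups are nonparabolic, so Theorem \ref{thm:main} gives all their maximal solvable subgroups. For instance, it gives five classes in $O(5)$ and five in $\Sp(2)$, in agreement with $O(5)/\{\pm 1\} \cong \Sp(2)/\{\pm 1\}$.

\begin{cor}\label{cor:char2}
Let $\F$ be infinite of characteristic two, and let $Q$ be a quadratic form on $\F^n$ with nondegenerate polar form $f$. Every irreducible standard subgroup of $\Sp(f)$ preserves exactly one quadratic form with polar form $f$. Those that preserve $Q$ are precisely the irreducible maximal solvable subgroups of $O(Q)$.
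\end{cor}

\begin{proof}
An irreducible group preserves at most one such form. Indeed, the difference of two is additive, and its kernel is an invariant subspace. If the kernel were zero, the group would be trivial.

Let $G$ be standard. No $K_i$ equals $\F$, so there is $\theta \in E$ with $\theta + \theta^* = 1$. The quadratic form $v \mapsto f(\theta v,v)$ has polar form $f$. It does not depend on $\theta$: if $\lambda = \lambda^* \in E$, then $\lambda = \lambda\theta + (\lambda\theta)^*$, and so $f(\lambda v,v) = 0$. Hence this form is $G$-invariant.

Now an irreducible solvable subgroup of $O(Q)$ lies in a standard subgroup of $\Sp(f)$, whose invariant form must be $Q$ by uniqueness. All standard subgroups of $\Sp(f)$ are maximal solvable by Theorem \ref{thm:main}, and the result follows.
\end{proof}

\end{document}
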